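\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Dirichlet problem for harmonic maps]
{A half-space Liouville theorem and the Dirichlet problem for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Pigola and G. Veronelli showed that a Lipschitz boundary map extends
harmonically if it takes values in a geodesic ball whose squared distance from
the center is smooth and strictly convex. We give a short proof of their
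theorem that assumes only linear elliptic theory and the Leray--Schauder fixed
point theorem. The required a priori estimate follows by rescaling from a
Liouville theorem, which is proved by three integrations by parts against a
Gaussian. The proof uses no regularity theory for energy minimizers, no
isometric embedding and no deformation of the target metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Consider a compact Riemannian manifold $(M^m,g)$ with smooth non-empty boundary
and a complete Riemannian manifold $(N^n,h)$. A smooth map
$u:\interior M\to N$ is harmonic if its tension field
$\Delta u=\tr_g\nabla du$ vanishes. The Dirichlet problem asks for such a map
with assigned values on $\partial M$.

When $N$ is non-positively curved, the problem can be attacked by the heat
flow, as was done by R. Hamilton, \cite{Ha}. Using the direct method,
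S. Hildebrandt, H. Kaul and K.-O. Widman, \cite{HKW3}, allowed positive
curvature, provided the datum lies in a ball which is small with respect to the
cut loci and to an upper curvature bound. S. Pigola and G. Veronelli,
\cite[Theorem 1]{PV}, replaced these conditions by the convexity of a single
function. As in their paper, \emph{strictly convex} means that the Hessian is
positive definite.

\begin{theorem}[Pigola--Veronelli]\label{th_main}
Let $M$ and $N$ be as above, let $q_0\in N$ and $0<R\le+\infty$. Suppose that
$\varrho=\dist_N^2(\cdot,q_0)$ is smooth and strictly convex on the geodesic
ball $B_R=B^N_R(q_0)$. Then for every
$f\in C^0(M,B_R)\cap\Lip(\partial M,B_R)$ there is a map
$u\in C^\infty(\interior M,B_R)\cap C^0(M,B_R)$ such that
\[
\Delta u=0\ \text{ in }\interior M,\qquad u=f\ \text{ on }\partial M.
\]
\end{theorem}

The proof in \cite{PV} attaches a Euclidean end to the ball, minimizes the
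energy, compares two notions of Sobolev map, and finally invokes the interior
and boundary regularity theorems of R. Schoen and K. Uhlenbeck,
\cite{SU1,SU2}. The purpose of this note is to give a proof that needs none of
these steps and quotes no theorem on harmonic maps.

Let us fix the setting. We may assume that $M$ is connected, taking $u$
constant on any closed component. The ball $B_R$ is covered by normal
coordinates centered at $q_0$. Indeed, let $c:[0,1]\to N$ be a minimizing
geodesic from $q_0$ to $q\in B_R$. From $\varrho(c(t))=t^2\varrho(q)$ and
$\|\nabla\varrho\|\le2\sqrt\varrho$ we get $c'(1)=\frac12\nabla\varrho(q)$.
Thus $q\mapsto c'(0)$ is a well defined smooth right inverse of $\exp_{q_0}$.
It is an injective, proper local diffeomorphism into the ball of radius $R$ of
$T_{q_0}N$, hence a diffeomorphism.

We therefore regard $B_R$ as a ball of $\rr^n$, with $\varrho(y)=|y|^2$. If
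$\Gamma(y)$ is the $\rr^n$-valued bilinear form given by the Christoffel
symbols of $h$, then
\begin{equation}\label{hess}
\Hess\varrho|_y(\xi,\xi)=2|\xi|^2-2\,y\cdot\Gamma(y)(\xi,\xi),
\end{equation}
and the equation $\Delta u=0$ becomes
\begin{equation}\label{system}
\Delta_g u+\Gamma(u)(Du,Du)=0.
\end{equation}
Here $\Gamma(u)(Du,Du)=g^{ij}\Gamma(u)(\partial_iu,\partial_ju)$, while the
differential $D$ and the Laplace--Beltrami operator $\Delta_g$ act
componentwise. Single bars refer to the Euclidean metric of the target and
double bars to $h$.

The plan is to look for $u$ in the form $H+w$, where $H$ is the componentwise
harmonic extension of $f|_{\partial M}$, and to find $w$ as a fixed point in
$C^1(M,\rr^n)$. To define the fixed point map we multiply $\Gamma$ by a cut-off
function. Since \eqref{hess} is affine in $\Gamma$, the maximum principle
survives, and it keeps the solutions in the region where nothing was changed.
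It remains to bound $Dw$. If this were impossible, a rescaling would produce a
non-constant harmonic map on $\rr^m$, or on a half-space with constant boundary
values. We exclude such maps in Section \ref{sec_liouville}, carry out the
rescaling in Section \ref{sec_estimate}, and conclude in Section
\ref{sec_proof}. The scheme is a classical one, and the closest earlier
estimate we know of is due to F.-H. Lin, \cite{Li}. The origins of the various
ingredients are discussed in Appendix \ref{app}.

\section{A Liouville theorem on spaces and half-spaces}\label{sec_liouville}

In this section $\Omega$ is either $\rr^m$ or $\rr^m_+=\{x_m\ge0\}$, with the
flat metric. In the first case $\partial\Omega=\emptyset$ and boundary
integrals are zero. We show that, in the presence of a strictly convex
function, the Gaussian energy of a non-constant harmonic map would become
infinite after a finite dilation.

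\begin{theorem}\label{th_liouville}
Let $K\subset N$ be compact and let $\varrho$ be smooth and strictly convex
near $K$. Let $v:\Omega\to K$ be a $C^1$ map with bounded differential, which
is smooth and harmonic in $\interior\Omega$ and constant on $\partial\Omega$.
Then $v$ is constant.
\end{theorem}

\begin{proof}
Write $v_i=\partial_iv$, $Z=\sum_ix_iv_i$ and $\gamma(x)=e^{-|x|^2/2}$, and set
\[
E=\int_\Omega\|dv\|^2\gamma,\qquad
I=\int_\Omega\|Z\|^2\gamma,\qquad
J=\int_{\partial\Omega}\|v_m\|^2\gamma.
\]
Let $V$ be a vector field, continuous on $\Omega$ and $C^1$ in the interior,
such that $V$ and $\dive V$ are bounded by a polynomial. The divergence theorem
for $\gamma V$, on an exhaustion of $\interior\Omega$, gives
\begin{equation}\label{parts}
\int_\Omega(x\cdot V-\dive V)\,\gamma=\int_{\partial\Omega}V_m\,\gamma.
\end{equation}
The stress-energy tensor $S_{ij}=\|dv\|^2\delta_{ij}-2h(v_i,v_j)$ has trace
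$(m-2)\|dv\|^2$. Since $\nabla_iv_j=\nabla_jv_i$, it satisfies
\[
\sum_i\partial_iS_{ij}=-2h(\Delta v,v_j)=0.
\]
On $\partial\Omega$ we have $v_j=0$ for $j<m$. Hence, there, $S_{mj}=0$ for
$j<m$ and $S_{mm}=-\|v_m\|^2$. We now use \eqref{parts} three times.
\smallskip

(a) Take $V_i=\sum_jS_{ij}x_j$. Then $\dive V=(m-2)\|dv\|^2$, and $V_m=0$ on
$\partial\Omega$. Therefore
\begin{equation}\label{dilation}
\int_\Omega(|x|^2+2-m)\,\|dv\|^2\gamma=2I.
\end{equation}

(b) If $\Omega=\rr^m_+$, take $V_i=S_{im}$. Then $\dive V=0$, so that
\[
J=\int_\Omega\big(2h(Z,v_m)-x_m\|dv\|^2\big)\gamma .
\]
Since $x_m\ge0$, it follows that
\begin{equation}\label{translation}
J\le2\sqrt{IE}.
\end{equation}
This is trivially true also when $\Omega=\rr^m$.
\smallskip

(c) Take $V=D(\varrho\circ v)$, and choose $c>0$ with $\Hess\varrho\ge c\,h$ on
$K$. Since $v$ is harmonic, $\dive V=\sum_i\Hess\varrho(v_i,v_i)$, which is
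bounded and at least $c\|dv\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{convexity}
cE\le\int_\Omega d\varrho(Z)\,\gamma-\int_{\partial\Omega}d\varrho(v_m)\,\gamma
\le C\big(\sqrt I+\sqrt J\big),
\end{equation}
where $C$ depends only on $m$ and $\max_K\|d\varrho\|$.
\smallskip

Suppose that $v$ is not constant, so that $E>0$. By \eqref{translation} and
\eqref{convexity} there is $A>0$, independent of $v$, such that
\[
E^2\le AI+A\sqrt{IE}\le AI+\frac{E^2}{2}+\frac{A^2I}{2E},
\]
whence
\begin{equation}\label{key}
E^2\le\Big(2A+\frac{A^2}{E}\Big)I.
\end{equation}
For every $t\in\rr$ the map $x\mapsto v(e^tx)$ satisfies the same assumptions
as $v$. Call $E(t)$ and $I(t)$ the corresponding integrals. By a change of
variables,
\[
E(t)=e^{(2-m)t}\int_\Omega\|dv\|^2(y)\,\gamma(e^{-t}y)\,dy .
\]
Differentiating under the integral sign and applying \eqref{dilation} to the
dilated map, we find $E'(t)=2I(t)$. In particular $E(t)\ge E(0)$ for $t\ge0$,
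and \eqref{key} yields
\[
\Big(\frac1E\Big)'(t)=-\frac{2I(t)}{E(t)^2}\le-\frac{2}{2A+A^2/E(0)}
\qquad\text{for all }t\ge0.
\]
This is impossible, because $1/E$ is positive.
\end{proof}

\section{An a priori estimate for Lipschitz boundary values}\label{sec_estimate}

From now on $p=2m$. We need the maximum principle, the interior gradient
estimate for harmonic functions, and the following facts of linear theory. They
are proved in \cite{GT} on Euclidean domains and carry over to $M$ by the usual
localization.

\begin{enumerate}
\item[(L1)] Every continuous function on $\partial M$ has a harmonic extension
in $C^0(M)\cap C^\infty(\interior M)$. For $F\in L^p(M)$ there is a unique
$w=GF\in W^{2,p}(M)$ with $\Delta_gw=F$ and $w|_{\partial M}=0$, and
$G:L^p\to W^{2,p}$ is bounded; \cite[Theorems 6.13 and 9.15, Lemma 9.17]{GT}.

\item[(L2)] Let $\Omega_a=\Omega\cap\{|x|<a\}$, with $\Omega$ as in Section
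\ref{sec_liouville}. If $w\in W^{2,p}(\Omega_{2a})$ vanishes on
$\Omega_{2a}\cap\partial\Omega$, then
\[
\|w\|_{W^{2,p}(\Omega_a)}\le
C_a\big(\|\Delta_{g'}w\|_{L^p(\Omega_{2a})}+\|w\|_{L^p(\Omega_{2a})}\big)
\]
for all metrics $g'$ which are $C^1$-close to the Euclidean one;
\cite[Theorems 9.11 and 9.13]{GT}.

\item[(L3)] On $M$ and on $\Omega_a$, the space $W^{2,p}$ embeds into
$C^{1,1/2}$, hence compactly into $C^1$. By Schauder bootstrapping, a
$W^{2,p}_{\mathrm{loc}}$ solution of a system $\Delta_gu=\Phi(x,u,Du)$ with
$\Phi$ smooth is smooth in the interior; \cite[Theorems 7.26 and 9.19]{GT}.
\end{enumerate}

Let $f$ be as in Theorem \ref{th_main} and put $r=\max_{\partial M}|f|<R$. Let
$H:M\to\rr^n$ be the solution of
\[
\Delta_gH=0,\qquad H|_{\partial M}=f|_{\partial M}.
\]
By the maximum principle, $|H|\le r$. The map $H$ need not be Lipschitz, but the
following standard substitute is enough.

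\begin{lemma}\label{lem_H}
$|DH|\in L^q(M)$ for every $q<+\infty$.
\end{lemma}

\begin{proof}
It suffices to treat one component of $H$ near a boundary point. Fix
$0<\alpha<1$ and a boundary chart. Let $z$ range over a compact piece of
$\{x_m=0\}$; the constants below do not depend on $z$. On a half-ball
$U=\{|x-z|<\delta,\ x_m>0\}$ with $\delta$ small we have
\[
\Delta_g\,x_m^\alpha\le-c\,x_m^{\alpha-2},\qquad
\Delta_g|x-z|^\alpha\le C|x-z|^{\alpha-2}\le C\,x_m^{\alpha-2},
\]
with $c,C>0$. Thus $\beta=|x-z|^\alpha+(C/c)\,x_m^\alpha$ is superharmonic in
$U$. Since $f|_{\partial M}$ is Lipschitz and $H$ is bounded,
$|H-f(z)|\le C'\beta$ on $\partial U$, hence in $U$. Given $x$ near the
boundary, let $z$ be its projection on $\{x_m=0\}$. Then $H-f(z)=O(x_m^\alpha)$
on the ball of center $x$ and radius $x_m/2$, and the interior gradient
estimate gives $|DH|(x)=O(x_m^{\alpha-1})$. To conclude, choose $\alpha$ with
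$(1-\alpha)q<1$.
\end{proof}

We can now prove that the difference between a harmonic map and the linear
harmonic extension of its boundary values has a uniformly bounded gradient.

\begin{theorem}\label{th_estimate}
There is a constant $C$ with the following property. If $s\in[0,1]$, if
$w\in W^{2,p}(M,\rr^n)$ vanishes on $\partial M$, and if $u=sH+w$ satisfies
$|u|\le r$ and solves \eqref{system} in $\interior M$, then $|Dw|\le C$ on $M$.
\end{theorem}

\begin{proof}
Otherwise there are such maps $u_k=s_kH+w_k$ and points $P_k\in M$ with
\[
\varepsilon_k^{-1}:=|Dw_k|(P_k)=\max_M|Dw_k|\to+\infty.
\]
We pass to subsequences without relabeling. Let $s_k\to s$ and $P_k\to P$, and
take a chart centered at $P$, modeled on $\rr^m$ or on $\rr^m_+$, in which
$g_{ij}(0)=\delta_{ij}$. We may assume that one of the following cases occurs.
\begin{enumerate}
\item[(i)] $\dist(P_k,\partial M)/\varepsilon_k\to+\infty$. Then we put
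$\Omega=\rr^m$ and $z_k=P_k$.
\item[(ii)] $\dist(P_k,\partial M)/\varepsilon_k$ is bounded. Then we put
$\Omega=\rr^m_+$ and let $z_k$ be the projection of $P_k$ on $\{x_m=0\}$.
\end{enumerate}
In both cases the points $\xi_k=(P_k-z_k)/\varepsilon_k$ are bounded, and we
may assume that $\xi_k\to\xi\in\Omega$.

Let $\tilde u_k$, $\tilde w_k$, $\tilde H_k$ and $(g_k)_{ij}$ be the
compositions of $u_k$, $w_k$, $s_kH$ and $g_{ij}$ with
$x\mapsto z_k+\varepsilon_kx$. For each $a>0$ they are defined on $\Omega_a$
when $k$ is large. On $\Omega_a$ the metrics $g_k$ converge smoothly to the
Euclidean one and $\tilde H_k$ converges uniformly to the constant $sH(P)$.
Moreover, by Lemma \ref{lem_H},
\begin{equation}\label{Hsmall}
\int_{\Omega_a}|D\tilde H_k|^{2p}\le
C\varepsilon_k^{2p-m}\int_M|DH|^{2p}\longrightarrow0.
\end{equation}
The maps $\tilde w_k$ vanish on $\partial\Omega$ and satisfy
\[
|\tilde w_k|\le2r,\qquad
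|D\tilde w_k|_{g_k}\le1=|D\tilde w_k|_{g_k}(\xi_k).
\]
Since $H$ is harmonic and \eqref{system} is invariant under scaling,
\begin{equation}\label{rescaled}
\Delta_{g_k}\tilde w_k
=-g_k^{ij}\,\Gamma(\tilde u_k)(\partial_i\tilde u_k,\partial_j\tilde u_k),
\qquad\tilde u_k=\tilde H_k+\tilde w_k.
\end{equation}
By \eqref{Hsmall} and $|\tilde u_k|\le r$, the right hand side is bounded in
$L^p(\Omega_a)$ for every $a$. By (L2), (L3) and a diagonal argument,
$\tilde w_k$ converges to a map $\tilde w:\Omega\to\rr^n$, in $C^1$ and weakly
in $W^{2,p}$ on every $\Omega_a$.

Put $v=sH(P)+\tilde w$. On every $\Omega_a$ we have $\tilde u_k\to v$ uniformly
and, by \eqref{Hsmall}, $D\tilde u_k\to Dv$ in $L^{2p}$. So we can pass to the
limit in \eqref{rescaled}, and $v$ solves \eqref{system} for the flat metric of
$\Omega$. By (L3) it is smooth in the interior. Furthermore, $v$ is $C^1$ on
$\Omega$, it is constant on $\partial\Omega$, and
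\[
|v|\le r,\qquad|Dv|\le1=|Dv|(\xi).
\]
This contradicts Theorem \ref{th_liouville} with $K=\{|y|\le r\}$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We use the Leray--Schauder theorem in the form of \cite[Theorem 11.6]{GT}:
\emph{let $X$ be a Banach space and let $T:X\times[0,1]\to X$ be a continuous
map that sends bounded sets to relatively compact sets. If $T(\cdot,0)=0$ and
the solutions of $w=T(w,t)$, $0\le t\le1$, form a bounded set, then
$T(\cdot,1)$ has a fixed point.}
\smallskip

Choose $\chi\in C^\infty_c(B_R)$ with $0\le\chi\le1$ and $\chi=1$ on
$\{|y|\le r\}$, and extend $\chi$ and $\chi\Gamma$ by zero to $\rr^n$. Our
homotopy switches on first the nonlinearity and then the boundary datum. Namely,
let
\[
\lambda(t)=\min\{2t,1\},\qquad s(t)=\max\{2t-1,0\},
\]
and, for $w\in X=C^1(M,\rr^n)$, define
\[
T(w,t)=-\lambda(t)\,G\big[(\chi\Gamma)(u)(Du,Du)\big],
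\qquad\text{where }u=s(t)H+w.
\]
Since $H$ is continuous and $|DH|\in L^{2p}$, the expression in square brackets
defines a continuous map $X\times[0,1]\to L^p$ which is bounded on bounded
sets. By (L1) and (L3), $T$ is continuous and compact. Clearly $T(\cdot,0)=0$.

Suppose that $w=T(w,t)$. Then $w\in W^{2,p}$, $w|_{\partial M}=0$, and $u$
solves
\[
\Delta_gu+\theta\,\Gamma(u)(Du,Du)=0,\qquad\theta:=\lambda(t)\chi(u)\in[0,1].
\]
Here and below, a term with the factor $\theta$ is zero wherever $\theta=0$. By
(L3), $u$ is smooth in $\interior M$, and \eqref{hess} gives
\begin{align*}
\Delta_g|u|^2&=2|Du|^2-2\theta\,u\cdot\Gamma(u)(Du,Du)\\
&=2(1-\theta)|Du|^2+\theta\,\tr_g\Hess\varrho(du,du)\ \ge\ 0.
\end{align*}
Since $u$ is continuous on $M$ and equals $s(t)f$ on $\partial M$, the maximum
principle shows that
\[
|u|\le s(t)\,r\quad\text{on }M.
\]
If $t\le1/2$, this means that $w=u=0$. If $t\ge1/2$, it implies that
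$\theta\equiv1$. Then $u$ solves \eqref{system}, we have $|w|\le2r$, and
Theorem \ref{th_estimate} gives $|Dw|\le C$. Thus the solutions of $w=T(w,t)$
are bounded in $X$.

Consequently $T(\cdot,1)$ has a fixed point $w$. By what we have just seen,
$u=H+w$ takes values in $\{|y|\le r\}\subset B_R$, is continuous on $M$, is
smooth and harmonic in $\interior M$, and equals $f$ on $\partial M$. This
proves Theorem \ref{th_main}.\qed

\begin{remark}
By Lemma \ref{lem_H} and the Sobolev embedding, the solution $u=H+w$ belongs to
$C^{0,\alpha}(M)$ for every $\alpha<1$. On the other hand, the variational
construction of \cite{PV} gives information which is not part of Theorem
\ref{th_main} and which we do not recover: as remarked there, it produces an
energy minimizer.
\end{remark}

\appendix

\section{Comparison with earlier results and methods}\label{app}

\noindent(i) \emph{The variational proofs.} In \cite{HKW3} and \cite{PV} a weak
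solution is found by minimization, and its continuity has to be established
afterwards. In \cite{HKW3} this is done with squared distances from varying
centers, whose convexity comes from the curvature bound. Under the assumptions
of Theorem \ref{th_main} these functions need not be convex, and \cite{PV}
relies instead on \cite{SU1,SU2}, that is, on small energy regularity,
compactness of minimizers, tangent maps and dimension reduction. Here the maps
are continuous, and smooth in the interior, from the start. The place of that
theory is taken by Theorems \ref{th_liouville} and \ref{th_estimate}. The idea
of modifying the problem outside a smaller ball and then discarding the
modification by the maximum principle comes from \cite{PV}. Since we do not
minimize, the modified connection need not come from a metric, and this is why
a cut-off function can replace the gluing construction.
\smallskip

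\noindent(ii) \emph{A priori estimates.} The use of a priori bounds and
Leray--Schauder theory for this Dirichlet problem goes back to Hildebrandt, Kaul
and Widman, \cite{HKW1,HKW2}, under curvature assumptions. Deriving such bounds
from Liouville theorems on $\rr^m$ and $\rr^m_+$ is the method of B. Gidas and
J. Spruck, \cite{GS}; for harmonic maps, rescaling at a maximum of the gradient
appears in the work of J. Sacks and K. Uhlenbeck, \cite{SaU}. Estimates under
convexity assumptions on the target were obtained by M. Giaquinta and
S. Hildebrandt, \cite{GH}, and by R. Schoen, \cite{Sc}. Lin,
\cite[Corollary to Theorems A and B]{Li}, bounded the gradient up to the
boundary for smooth harmonic maps into a compact manifold whose universal cover
carries a strictly convex function. His bound concerns $C^2$ data, depends on
the energy, and is deduced from a general analysis of defect measures. Theorem
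\ref{th_estimate} is an elementary counterpart for Lipschitz data, which
requires no energy bound.
\smallskip

\noindent(iii) \emph{The Liouville theorem.} The conservation law for $S$ is
that of P. Baird and J. Eells, \cite{BE}, and $E'=2I$ is the time-independent
case of M. Struwe's monotonicity formula, \cite{St}. Convex functions are
combined with Gaussian weights in the study of quasi-harmonic spheres; see
\cite{DL,LZ}. Step (b) is a Rellich-type identity, of the kind used to prove
that harmonic maps of a ball with constant boundary values are constant; see
\cite{KW}. We claim no novelty for the case $\Omega=\rr^m$ of Theorem
\ref{th_liouville}. What keeps the present proof short is the observation that
\eqref{translation} controls the boundary term in \eqref{convexity} by $E$ and
$E'$. One differential inequality then settles the interior and the boundary
case together.

\end{document}
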